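\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RCS}{\textsc{Resource-Constrained Scheduling}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\let\epsilon=\varepsilon
\parskip=\smallskipamount

\begin{document}

\title{An $O(\sqrt{s})$-Approximation for Resource-Constrained Scheduling via Horizontal Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \RCS, every job has a length and a demand for each of $s$ resources. The jobs must run without interruption and within the capacities of the resources, and the makespan is to be minimized. Garey and Graham showed in 1975 that list scheduling has approximation ratio $s+1$. For jobs of equal length and fixed $s$, a ratio of $O(\log s)$ has long been known. For arbitrary lengths, to our knowledge, every guarantee proved so far is linear in $s$. We give a deterministic $O(\sqrt{s})$-approximation that runs in polynomial time for every fixed $s$. The same method improves the ratio for scheduling with conflicts on a fixed number $m$ of machines from $(m+1)/2$ to $O(\sqrt{m})$.
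\end{abstract}

\section{Introduction}
\RCS\ is a basic model for jobs that compete for several resources at once, such as processors, memory and bandwidth. There are $s$ resources, and each job holds a given share of each of them from its start to its end. We want to finish all jobs as early as possible.

The case of unit lengths is \textsc{Vector Bin Packing} in dimension $s$. It follows that the problem is NP-hard to approximate within $\Omega(\log s)$ for large fixed $s$~\cite{San21}. If $s$ is part of the input, a reduction from graph coloring rules out the ratio $s^{1-\epsilon}$ unless P\,=\,NP (see~\cite{BEK16}).

The classical algorithm is list scheduling, which starts a job whenever one fits. Garey and Graham~\cite{GG75} proved in 1975 that its ratio is $s+1$. For unit lengths, the dependence on $s$ has since been reduced exponentially. Chekuri and Khanna~\cite{CK04} obtained $O(\log s)$ for fixed $s$, and sharper asymptotic ratios followed~\cite{BCS09,BEK16}. These algorithms select sets of jobs that start and end together. With arbitrary lengths, every schedule of this shape can be almost $s$ times too long (Section~\ref{sec:shelves}), since one long job may have to run next to a whole sequence of shorter ones. We know of no algorithm for arbitrary lengths whose ratio is sublinear in $s$.

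We show that the linear dependence is not necessary. Table~\ref{tab} compares our bounds with the earlier ones. Throughout, $N$ is the size of the input, and all hidden constants are absolute.

\begin{table}[ht]
\caption{Approximation ratios attainable in polynomial time. In the second row, $\epsilon>0$ is an arbitrary constant.}\label{tab}
\centering\small
\begin{tabular}{llll}
\hline
\textbf{Setting} & \textbf{Unit lengths} & \multicolumn{2}{l}{\textbf{Arbitrary lengths}}\\
 & & before & this paper\\
\hline
$s$ fixed & $O(\log s)$~\cite{CK04} & $s+1$~\cite{GG75} & $O(\sqrt s)$\\
$s$ in the input & $1+\epsilon s+O(\log\frac1\epsilon)$~\cite{CK04} & $s+1$~\cite{GG75} & $\epsilon s+O(\frac1\epsilon)$\\
Conflicts, $m$ fixed & $O(\log m)$~\cite{Chv79} & $\frac{m+1}{2}$~\cite{GG75,EHKR09} & $O(\sqrt m)$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
For every integer $k\ge1$, \RCS\ has a deterministic $O(s/k+\sqrt s)$-approximation with running time $N^{O(k)}$. In particular, it has a polynomial-time $O(\sqrt s)$-approximation for every fixed $s$.
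\end{theorem}

Most of the proof does not use resources at all. It only uses that a subset of a set of jobs that can run together can also run together.

\begin{theorem}\label{thm:general}
Suppose that the sets of jobs allowed to run simultaneously form a family that contains all singletons, is closed under taking subsets, and has a polynomial-time membership test. Let $P$ be the total length of the jobs and $\OPT$ the optimal makespan. For every integer $k\ge1$, a schedule of makespan $O(P/k+\sqrt{P\cdot\OPT})$ can be computed deterministically in time $N^{O(k)}$.
\end{theorem}

Our method has parallels with the recent $13/6$-approximation of Hougardy and Zondervan~\cite{HZ25} for strip packing by the Bottom-Left algorithm. They commit a row of tall rectangles before all others. They then cut the strip into regions in which no earlier rectangle begins, so that a single horizontal line shows whether the next rectangle fits. A line is described by its \emph{type}, a set of earlier rectangles that it meets, and by its \emph{order}, the size of this set. A mathematical program over the share of lines of each order bounds the wasted space.

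We commit the tall jobs first at every scale, and we make a program over lines part of the algorithm. It chooses a distribution of types, from which we sample the schedule from the longest jobs to the shortest. Such sampling tends to repeat the same few jobs. The main new step is to \emph{thin} the lines: if an optimal schedule has lines of order about $k^2$, we ask only for lines of order $k$, and in exchange we require every job to be $k$ times less likely. A constant fraction of the sampled length then comes from distinct jobs.

\subparagraph*{Related Work.}
One resource is well understood. There are $(3/2+\epsilon)$-approximations without~\cite{Jan12} and with~\cite{JR21} an additional bound on the number of machines; see also~\cite{NW15}, and~\cite{EJOP26} for recent fast algorithms. For several resources, unit lengths and large capacities are treated in~\cite{SS97}. Work on moldable jobs with several resources builds on list scheduling and has ratios linear in $s$~\cite{PSR21}.

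Several of our tools are borrowed. Sampling down a tree from conditional probabilities, with a second-moment analysis, is the rounding of Garg, Konjevod and Ravi for the group Steiner problem~\cite{GKR00}. Constraints on conditional probabilities are in the spirit of Sherali and Adams~\cite{SA90}. We add up the cost of our rounds as in the greedy algorithm for set cover~\cite{Chv79}. For jobs with small demands we use random choices with alterations~\cite{BKNS12} and a tail bound through symmetric polynomials~\cite{SSS95}.

\section{Preliminaries}
An instance consists of $n$ jobs. Job $j$ has a rational length $p_j>0$ and a rational demand vector $d_j\in[0,1]^s$. We assume $d_j\neq0$, as other jobs can start at time $0$, and we write $\|d_j\|=\max_r d_{jr}$. A set $A$ of jobs is \emph{feasible} if $\sum_{j\in A}d_{jr}\le1$ for every resource $r$. In the setting of Theorem~\ref{thm:general}, the feasible sets are the members of the given family.

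We draw time vertically. A \emph{schedule} assigns to each job $j$ an interval $[t_j,t_j+p_j)$ with $t_j\ge0$. The \emph{type} $S(t)$ of the horizontal line at height $t$ is the set of jobs whose intervals contain $t$, and $|S(t)|$ is its \emph{order}. All types must be feasible. The \emph{makespan} is $\max_j(t_j+p_j)$, and $\OPT$ is its minimum. With $p_{\max}=\max_jp_j$ and $P=\sum_jp_j$ we have $p_{\max}\le\OPT\le P$. In the resource model, moreover,
\begin{equation}\label{eq:area}
\sum_jp_jd_{jr}\le\OPT\quad\text{for all }r,\qquad\text{and hence}\qquad\sum_jp_j\|d_j\|\le s\cdot\OPT.
\end{equation}

\subsection{The Bottom-Left Algorithm}
Rectangles of total area $a$ and maximum height $h$ can be packed in polynomial time into a strip of width $1$ and height at most $2a+h$. The Bottom-Left algorithm with decreasing widths achieves this~\cite{BCR80}, as does Next-Fit Decreasing-Height~\cite{CGJT80}. If job $j$ is drawn as a rectangle of width $\|d_j\|$ and height $p_j$, every packing is a schedule. This gives the following bound.

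\begin{lemma}\label{lem:BL}
Any set $J$ of jobs can be scheduled in polynomial time with makespan at most $2\sum_{j\in J}p_j\|d_j\|+p_{\max}$.
\end{lemma}

\subsection{The Partition into Slots}\label{sec:slots}
Call job $j$ \emph{short} if $p_j\le p_{\max}/n$. Running all short jobs one after another takes time at most $\OPT$, so we set them aside. For every other job, let $q_j$ be the power of two, possibly with negative exponent, that satisfies $p_j\le q_j<2p_j$. We number these jobs by nonincreasing $q_j$ and write $q(J)=\sum_{j\in J}q_j$.

A \emph{slot} is an interval $[aq,(a+1)q)$, where $q$ is a power of two and $a\ge0$ is an integer. An \emph{aligned schedule} gives each job $j$ a slot of length $q_j$. We regard $j$ as running during its whole slot, and again require all types to be feasible. Slots are nested or disjoint, so
\begin{equation}\label{eq:nest}
\text{if $i<j$ and their slots intersect, then the slot of $i$ contains that of $j$.}
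\end{equation}
Slots thus play the role of the regions in~\cite{HZ25}: all lines through the slot of $j$ meet the same earlier jobs.

\begin{lemma}\label{lem:align}
The jobs that are not short have an aligned schedule within $[0,4\,\OPT)$.
\end{lemma}
\begin{proof}
Stretch an optimal schedule by the factor $4$. The interval of $j$ now has length $4p_j>2q_j$, so it contains a slot of length $q_j$. Shrinking every interval to such a slot replaces each type by a subset.
\end{proof}

\subsection{Bounding the Order of Horizontal Lines}
Some lines may have an order far above the average. The next lemma evens this out.

\begin{lemma}\label{lem:fold}
Suppose that $J$ has an aligned schedule within $[0,T)$, and let $D\ge1$ be an integer. Then $J$ has an aligned schedule within $[0,T+q(J)/D)$ in which every line has order at most $D$.
\end{lemma}
\begin{proof}
Let the \emph{rank} of $j$ be the number of jobs $i\le j$ whose slots contain the slot of $j$. By~\eqref{eq:nest}, the jobs of $S(t)$, listed by increasing index, have ranks $1,2,\dots,|S(t)|$. In particular, jobs of equal rank have disjoint slots.

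For an integer $g\ge0$ and a job $i$ of rank $gD+1$, form a \emph{block} of length $q_i$. It consists of all jobs that have rank in $\{gD+1,\dots,(g+1)D\}$ and whose slots lie in the slot of $i$. Every job belongs to exactly one block. The lines of a block have feasible types and order at most $D$.

The blocks with $g=0$ have total length at most $T$. The total length of the others is
\[
\int_0^T\bigl|\{g\ge1: gD<|S(t)|\}\bigr|\,dt\le\int_0^T\frac{|S(t)|}{D}\,dt=\frac{q(J)}{D}.
\]
Stack all blocks by nonincreasing length. Each one then starts at a multiple of its length, so the schedule is aligned.
\end{proof}

\section{The \texorpdfstring{$O(\sqrt s)$}{O(sqrt s)}-Approximation}
Section~\ref{sec:alg} describes the algorithm for Theorem~\ref{thm:general}, which works in rounds. Section~\ref{sec:setup} shows that the linear program of a round has a large value, and Section~\ref{sec:repeat} shows that its rounding loses only half of this value. Jobs with small demands are handled separately in Section~\ref{sec:light}. Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} collects some remarks.

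\subsection{The Algorithm}\label{sec:alg}
A round receives a set $J$ of jobs that are not short, an integer $\kappa\ge1$, and a power of two $U\ge\max_{j\in J}q_j$. It schedules a subset of $J$ within $[0,U)$.

The \emph{level} $\ell(j)$ of a job is defined by $q_j=U/2^{\ell(j)}$. Let $H$ be the largest level. The slots in $[0,U)$ of length $U/2^\ell$ are the slots of level $\ell$. For $0\le\ell\le H$ they form a complete binary tree. For a set $A$ of jobs, put
\[
A_\ell=\{i\in A:\ell(i)\le\ell\}.
\]
Let $\A$ be the family of feasible subsets of $J$ with at most $\kappa$ elements, including the empty set, and let
\[
\theta=\frac1{9\kappa}.
\]
The program $\LP(J,U,\kappa)$ has a variable $z_A\ge0$ for each $A\in\A$, which stands for the share of lines of type $A$:
\begin{align}
\max\quad&\sum_{A\in\A}|A|\,z_A\qquad\text{subject to}\qquad\sum_{A\in\A}z_A=1,\notag\\
&\sum_{A:\;A_\ell=B,\;j\in A}z_A\;\le\;\theta\,2^{\ell-\ell(j)}\sum_{A:\;A_\ell=B}z_A
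\qquad(j\in J,\ 0\le\ell<\ell(j),\ B\in\A).\label{eq:lp}
\end{align}
It is always feasible, as $z_\varnothing=1$ shows. We view a solution as the distribution of a random type $X$, so that the objective is $\E|X|$. Constraint~\eqref{eq:lp} then reads
\[
\Pr[j\in X\mid X_\ell=B]\le\theta\,2^{\ell-\ell(j)}.
\]
With $\theta=1$, it would say that a slot of level $\ell$ contains at most one copy of $j$ on average, whichever taller jobs cover the slot.

We round a solution from the tallest jobs to the shortest. The slot $[0,U)$ draws a set distributed as $X_0$. If a slot of level $\ell<H$ has drawn $B$, then each of its two halves independently draws a set distributed as $X_{\ell+1}$ conditioned on $X_\ell=B$. A slot of level $\ell$ \emph{receives} a copy of each job of level $\ell$ in its set.

Since $X_\ell$ determines $X_0,\dots,X_{\ell-1}$, the sets along any path from the root to a leaf are distributed as $(X_0,\dots,X_H)$. The copies that meet a line are exactly the set drawn by the leaf containing that line, and this set is feasible. Finally we keep one copy of each job that has one. The result is an aligned schedule of some $J'\subseteq J$. Lemma~\ref{lem:round} below makes this step deterministic.

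Algorithm~\ref{alg} repeats such rounds. Its parameter $T\ge4p_{\max}$ is a guess for the makespan of an aligned schedule.

\begin{algorithm}[ht]
\caption{Scheduling by thinned lines}\label{alg}
\textbf{Given}: the set $J$ of jobs that are not short, a number $T$, an integer $k\ge1$.\\
\textbf{Result}: a schedule of $J$, or failure.
\begin{algorithmic}[1]
\While{$q(J)\ge T$}
\State Let $\kappa=\min\{k,\lfloor\sqrt{q(J)/T}\rfloor\}$.
\State Let $U$ be the smallest power of two with $U\ge T+q(J)/(4\kappa^2)$.
\State Solve $\LP(J,U,\kappa)$ and round it to a schedule of $J'\subseteq J$ in $[0,U)$.
\State If $q(J')<q(J)/(36\kappa)$, stop and report failure.
\State Append this schedule to the output, and remove $J'$ from $J$.
\EndWhile
\State Append the remaining jobs one after another.
\end{algorithmic}
\end{algorithm}

\subsection{Setup of the Analysis}\label{sec:setup}
We first obtain a good solution of the program by thinning the lines of a good schedule.

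\begin{lemma}\label{lem:value}
If $J$ has an aligned schedule within $[0,T)$ and $U\ge T+q(J)/(4\kappa^2)$, then $\LP(J,U,\kappa)$ has value at least $\theta\,q(J)/(2U)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fold}, $J$ has an aligned schedule within $[0,U)$ whose lines have order at most $4\kappa^2$. Choose $t\in[0,U)$ uniformly at random, and mark each job independently with probability $\theta$. Let $X$ consist of the $\kappa$ marked jobs of smallest index in $S(t)$, or of all marked jobs in $S(t)$ if there are fewer. Then $X\in\A$.

To verify~\eqref{eq:lp}, fix $j$ and $\ell<\ell(j)$. Condition on the slot of level $\ell$ that contains $t$, and on the marks of all jobs of level at most $\ell$. This determines $X_\ell$, because those jobs precede all others and each of them covers either all or none of the slot. Under this conditioning, $t$ is uniform in the slot, so $j\in S(t)$ has probability at most $2^{\ell-\ell(j)}$. Independently, $j$ is marked with probability $\theta$. Averaging over all outcomes with $X_\ell=B$ gives~\eqref{eq:lp}.

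Now condition on $t$ and on the event that a given job $j\in S(t)$ is marked. The expected number of other marked jobs in $S(t)$ is at most $4\kappa^2\theta<\kappa/2$. By Markov's inequality, there are fewer than $\kappa$ of them with probability at least $1/2$, and in this case $j\in X$. Hence $\Pr[j\in X]\ge\frac\theta2\cdot\frac{q_j}{U}$. Summing over $j$ proves the lemma.
\end{proof}

Fix any solution $X$ of the program, and let $C_j$ be the number of copies of $j$ that the rounding creates. Each of the $U/q_j$ slots of level $\ell(j)$ receives $j$ with probability $\Pr[j\in X]$. Therefore
\begin{equation}\label{eq:first}
\sum_{j\in J}q_j\,\E[C_j]=U\cdot\E|X|.
\end{equation}
Every integer $C\ge0$ satisfies $C-\binom C2\le\min\{C,1\}$, so
\begin{equation}\label{eq:phi}
q(J')\;\ge\;\Phi:=\sum_{j\in J}q_j\left(C_j-\binom{C_j}{2}\right).
\end{equation}
It remains to count pairs of copies of the same job.

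\subsection{The Repeated Jobs}\label{sec:repeat}
For $\ell<\ell(j)$ and a set $B$ with $\Pr[X_\ell=B]>0$, define
\[
\pi^j_\ell(B)=\Pr[j\in X\mid X_\ell=B],\qquad c^j_\ell(B)=2^{\ell(j)-\ell}\,\pi^j_\ell(B).
\]
Thus $c^j_\ell(B)$ is the expected number of copies of $j$ inside a slot of level $\ell$ that has drawn $B$. By~\eqref{eq:lp}, it is at most $\theta$.

\begin{lemma}\label{lem:pairs}
For every $j\in J$,
\[
q_j\,\E\binom{C_j}{2}=\frac U4\;\E\Bigl[\mathbf 1_{j\in X}\sum_{\ell<\ell(j)}c^j_\ell(X_\ell)\Bigr].
\]
\end{lemma}
\begin{proof}
Consider two distinct slots of level $\ell(j)$. Let $w$ be the smallest slot containing both, and let $\ell<\ell(j)$ be its level. Given that $w$ has drawn $B$, the two slots receive $j$ independently, each with probability $\pi^j_\ell(B)$. There are $2^\ell$ slots $w$ of level $\ell$, and each of them accounts for $4^{\ell(j)-\ell-1}$ unordered pairs. As $q_j=U/2^{\ell(j)}$, we get
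\[
q_j\,\E\binom{C_j}{2}=\frac U4\sum_{\ell<\ell(j)}2^{\ell(j)-\ell}\,\E\bigl[\pi^j_\ell(X_\ell)^2\bigr]
=\frac U4\sum_{\ell<\ell(j)}\E\bigl[c^j_\ell(X_\ell)\,\pi^j_\ell(X_\ell)\bigr].
\]
Finally, $\pi^j_\ell(X_\ell)$ is the conditional expectation of $\mathbf 1_{j\in X}$ given $X_\ell$, so we may replace it by this indicator.
\end{proof}

Bounding each term by $\theta$ would cost a factor equal to the number of levels, which grows with $n$. We show that only few levels count. For $1\le\ell\le H$, let $\rho_\ell(B)$ be the probability that $X$ contains a job of level $\ell$, given $X_{\ell-1}=B$. Consider a type $A$ with $z_A>0$. Call level $\ell\in\{1,\dots,H\}$ \emph{quiet} for $A$ if $A$ has no job of level $\ell$ and $\rho_\ell(A_{\ell-1})\le1/4$. Let $L(A)$ be the number of levels in $\{1,\dots,H\}$ that are not quiet for $A$.

\begin{lemma}\label{lem:quiet}
If $z_A>0$ and $j\in J$, then $\sum_{\ell<\ell(j)}c^j_\ell(A_\ell)\le3\theta\,(1+L(A))$. Moreover, $\E[L(X)]\le5\,\E|X|$.
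\end{lemma}
\begin{proof}
Let $\ell<\ell(j)$ be quiet for $A$, and put $B=A_{\ell-1}=A_\ell$. The event $X_\ell=B$ is contained in the event $X_{\ell-1}=B$ and has at least $3/4$ of its probability. Hence $\pi^j_\ell(B)\le\frac43\pi^j_{\ell-1}(B)$, which means that
\[
c^j_\ell(A_\ell)\le\tfrac23\,c^j_{\ell-1}(A_{\ell-1}).
\]
Cut the sequence $0,1,\dots,\ell(j)-1$ before every level that is not quiet. This gives at most $1+L(A)$ runs. In each run, the first term is at most $\theta$, and each further term is at most $2/3$ of the previous one. So each run contributes at most $3\theta$.

For the second claim, let $a_\ell$ be the probability that $X$ contains a job of level $\ell$. Then $\E[\rho_\ell(X_{\ell-1})]=a_\ell$, and Markov's inequality gives $\Pr[\rho_\ell(X_{\ell-1})>1/4]\le4a_\ell$. Thus level $\ell$ fails to be quiet with probability at most $5a_\ell$. Since $\sum_\ell a_\ell\le\E|X|$, the claim follows.
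\end{proof}

\begin{lemma}\label{lem:round}
Given a solution $X$ of $\LP(J,U,\kappa)$, one can find an aligned schedule within $[0,U)$ of a set $J'\subseteq J$ with $q(J')\ge\frac12U\cdot\E|X|$. This takes deterministic time polynomial in $N$, in $2^H$ and in the encoding length of the solution.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:pairs} and~\ref{lem:quiet}, and because $|X|\le\kappa$,
\[
\sum_{j\in J}q_j\,\E\binom{C_j}{2}
\le\frac{3\theta U}{4}\,\E\bigl[|X|\,(1+L(X))\bigr]
\le\frac{3\theta U}{4}\,(1+5\kappa)\,\E|X|
\le\frac U2\,\E|X|.
\]
The last step uses $1+5\kappa\le6\kappa$ and $\theta=1/(9\kappa)$. Together with~\eqref{eq:first}, this gives $\E[\Phi]\ge\frac12U\cdot\E|X|$.

We now apply the method of conditional expectations. The quantity $\Phi$ is a linear combination of the indicators of the events ``$u$ receives $j$'' and ``both $u$ and $u'$ receive $j$'', for slots $u\ne u'$. Fix the sets of the slots one at a time, parents before children. At every stage the conditional probabilities of these events are easy to compute. For a single slot $u$, the probability is $0$ or $1$ if $u$ is fixed, and otherwise it is the value of $\pi^j$ at the smallest fixed slot containing $u$. For a pair, let $w$ be the smallest slot containing both. If $w$ is fixed, the two events are independent. If not, we sum over the possible sets of $w$, given which they are independent.

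So for each slot we can choose, among the sets of positive conditional probability, one that does not decrease the conditional expectation of $\Phi$. In the end $\Phi\ge\frac12U\cdot\E|X|$, and~\eqref{eq:phi} completes the proof.
\end{proof}

Lemmas~\ref{lem:value} and~\ref{lem:round} together show that a round makes the progress that Algorithm~\ref{alg} asks for.

\begin{corollary}\label{cor:round}
If $J$ has an aligned schedule within $[0,T)$, then the round applied to $J$ in Algorithm~\ref{alg} returns a set $J'$ with $q(J')\ge\theta\,q(J)/4=q(J)/(36\kappa)$.
\end{corollary}

\subsection{The Light Jobs}\label{sec:light}
Theorem~\ref{thm:general} is useful when the total length is not much larger than $\OPT$. In the resource model this can fail only because of jobs with small demands. Call job $j$ \emph{light} if $\|d_j\|\le1/4$, and \emph{heavy} otherwise. For light jobs it is enough to go from tall to short and to inspect one line per job.

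\begin{lemma}\label{lem:light}
An instance in which all jobs are light can be scheduled with makespan at most $19\sqrt s\cdot\OPT$ in deterministic time polynomial in $N$.
\end{lemma}
\begin{proof}
Set the short jobs aside. For the others, let
\[
W=\max\Bigl\{\max_jq_j,\ \max_r\sum_jq_jd_{jr}\Bigr\}.
\]
By~\eqref{eq:area}, $W\le2\,\OPT$. Let $U$ be the power of two with $4\sqrt s\,W\le U<8\sqrt s\,W$. Each job $j$ chooses a slot of length $q_j$ in $[0,U)$, independently and uniformly at random.

For a job $j$, a resource $r$ and $i<j$, let $Y_i=Y_i^{jr}$ equal $4d_{ir}$ if the slot of $i$ contains the slot of $j$, and $0$ otherwise. Note that $0\le Y_i\le1$. We \emph{reject} $j$ if $\sum_{i<j}Y_i^{jr}>3$ for some $r$. The other jobs form an aligned schedule. Indeed, consider the job of largest index among those of them that meet a given line. It uses at most $1/4$ of each resource, and by~\eqref{eq:nest} the remaining ones together use at most $3/4$.

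Let $Z^{jr}=\sum_{a<b<c<j}Y_aY_bY_c$. If $\sum_{i<j}Y_i>3$, then
\[
6Z^{jr}=\sum_aY_a\sum_{b\ne a}Y_b\sum_{c\ne a,b}Y_c\ge3\cdot2\cdot1.
\]
Hence the sum of $p_j\|d_j\|$ over the rejected jobs is at most
\[
\Psi=\sum_jq_j\|d_j\|\sum_rZ^{jr}.
\]
Given the slot of $j$, the variables $Y_i$ are independent, and their means add up to $\sum_{i<j}4d_{ir}q_i/U\le s^{-1/2}$. Thus $\E[Z^{jr}]\le s^{-3/2}/6$. Since $\sum_jq_j\|d_j\|\le sW$, we obtain $\E[\Psi]\le\sqrt s\,W/6\le\sqrt s\cdot\OPT/3$.

The sum $\Psi$ has $O(sn^4)$ terms, each depending on the slots of four jobs. Every job has $O(\sqrt s\,n^2)$ possible slots, because $U<16\sqrt s\,n\,p_{\max}$ and $q_j>p_{\max}/n$. So the method of conditional expectations finds slots with $\Psi\le\E[\Psi]$ in polynomial time.

We append the rejected jobs using Lemma~\ref{lem:BL}, and then the short jobs. The makespan is at most $(16\sqrt s+\frac23\sqrt s+1+1)\,\OPT\le19\sqrt s\cdot\OPT$.
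\end{proof}

\subsection{The Proof of the Approximation Ratio}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Run Algorithm~\ref{alg} for each of the $O(\log n)$ powers of two $T$ with $4p_{\max}\le T<8P$. Take the best schedule among the runs that do not fail, and append the short jobs.

Consider round $i$ of a run, with parameters $\kappa_i$ and $U_i$. Let $Q_i$ be the value of $q(J)$ at its start. As $\kappa_i^2\le Q_i/T$, we have
\begin{equation}\label{eq:U}
U_i<2\Bigl(T+\frac{Q_i}{4\kappa_i^2}\Bigr)\le\frac{5Q_i}{2\kappa_i^2}.
\end{equation}
In particular $U_i<5n\,p_{\max}$, so the tree of slots has fewer than $5n^2$ leaves. The program has at most $(n+1)^k$ variables and $n^{O(k)}$ constraints. Every round that does not fail removes a job. The running time is therefore $N^{O(k)}$.

Now consider the run with $4\,\OPT\le T<8\,\OPT$. By Lemma~\ref{lem:align}, every set $J$ that occurs has an aligned schedule within $[0,T)$. By Corollary~\ref{cor:round}, the run does not fail, and $Q_i-Q_{i+1}\ge Q_i/(36\kappa_i)$. Since $\lfloor x\rfloor\ge x/2$ for $x\ge1$, we have $1/\kappa_i\le1/k+2\sqrt{T/Q_i}$. With~\eqref{eq:U}, this yields
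\[
U_i\le\frac{90\,(Q_i-Q_{i+1})}{\kappa_i}
\le\frac{90}{k}\,(Q_i-Q_{i+1})+360\sqrt T\,\bigl(\sqrt{Q_i}-\sqrt{Q_{i+1}}\bigr),
\]
where we used $(Q_i-Q_{i+1})/\sqrt{Q_i}\le2(\sqrt{Q_i}-\sqrt{Q_{i+1}})$.

Let $Q\le2P$ be the initial value of $q(J)$. The sum over all rounds telescopes to at most $90Q/k+360\sqrt{TQ}$. The jobs left after the last round take time at most $\min\{T,Q\}\le\sqrt{TQ}$. The short jobs take time at most $\OPT\le\sqrt{P\cdot\OPT}$. As $\sqrt{TQ}\le4\sqrt{P\cdot\OPT}$, the makespan is at most
\begin{equation}\label{eq:final}
\frac{180\,P}{k}+1445\sqrt{P\cdot\OPT}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Treat the heavy jobs and the light jobs as two instances, each with optimum at most $\OPT$, and run their schedules one after the other. By~\eqref{eq:area}, the heavy jobs have total length at most $4s\cdot\OPT$. So~\eqref{eq:final} bounds their makespan by $(720\,s/k+2890\sqrt s)\,\OPT$. Adding the bound of Lemma~\ref{lem:light} gives the approximation ratio
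\[
720\,\frac sk+2909\sqrt s.
\]
For fixed $s$, choose $k=\lceil\sqrt s\rceil$.
\end{proof}

The second row of Table~\ref{tab} follows by choosing $k=\lceil1440/\epsilon\rceil$, because $2909\sqrt s\le\epsilon s/2+O(1/\epsilon)$.

\subsection{Final Remarks on Thinned Lines}\label{sec:remarks}
We give one more application, and two examples that explain the design of the algorithm.

\subsubsection{Scheduling with Conflicts}
In this problem~\cite{EHKR09} there are $m$ identical machines and a graph on the jobs, and adjacent jobs must not overlap in time. The feasible sets are the independent sets of size at most $m$. Hence $P\le m\cdot\OPT$, and Theorem~\ref{thm:general} applies with $k=\lceil\sqrt m\rceil$.

\begin{corollary}
For every fixed $m$, scheduling with conflicts on $m$ machines has a deterministic polynomial-time $O(\sqrt m)$-approximation.
\end{corollary}

\noindent The same bound holds with any number of resources in addition to the conflicts.

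\subsubsection{Shelves Are Not Enough}\label{sec:shelves}
A \emph{shelf} is a feasible set of jobs that start together, and the next shelf starts only when all of them have ended. Fix an integer $M\ge3$. For $r=1,\dots,s$, take $M^r$ jobs of length $M^{-r}$ that need all of resource $r$ and nothing else. Then $\OPT=1$.

A shelf holds at most one job of each kind. So at least $M^r-\sum_{i<r}M^i$ shelves have a longest job of kind $r$, and they take time at least $1-1/(M-1)$. Every schedule made of shelves thus has makespan at least $s\,(1-1/(M-1))$. This is why our rounding nests slots of all lengths.

\subsubsection{Rounding without Thinning}
Take one job for each slot of level $0,\dots,m-1$ in $[0,U)$, with the length of that slot. Call a set feasible if its slots are pairwise nested. Placing each job in its own slot gives lines of order $m$, and the type of a random line satisfies~\eqref{eq:lp} with $\theta=1$.

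Apply the rounding to this distribution. If a slot holds a job, each of its halves holds one of the two children of that job, uniformly and independently. The probability $u_\ell$ that a given job of level $\ell$ gets a copy therefore satisfies $u_0=1$ and $u_{\ell+1}=1-(1-u_\ell/2)^2$. It follows that $1/u_{\ell+1}\ge1/u_\ell+1/4$, so $u_\ell\le4/(\ell+4)$. The expected length of the distinct jobs is only $O(U\log m)$. With thinned lines, Corollary~\ref{cor:round} gives length $\Omega(U\sqrt m)$ in time $O(U)$.

\section{Conclusion}
We have shown that \RCS\ with a fixed number $s$ of resources can be approximated within $O(\sqrt s)$, whereas the guarantee of Garey and Graham is $s+1$. The algorithm places tall jobs first and optimizes over the types of horizontal lines. Thinning these lines keeps the rounding from repeating jobs.

We have not determined the best possible ratio, which lies between $\Omega(\log s)$ and $O(\sqrt s)$. It would be interesting to know whether arbitrary lengths are provably harder than unit lengths. Our constants are also large, so the bound improves on $s+1$ only for large $s$. Finding the right ratio for two or three resources remains open.

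\end{document}
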